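\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs,enumitem}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}

\newcommand{\T}{\mathcal{T}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\up}{\operatorname{up}}

\begin{document}

\title{On the Area under the Allocation Curve of\\ Obviously Strategyproof Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A mechanism is obviously strategyproof (OSP) when agents can see that following it is best for them without reasoning case by case about what the others will do. For single-parameter agents with finite domains, Ferraioli and Ventre characterized these mechanisms as three-way greedy. Their condition for interleaving greedy and reverse greedy steps quantifies over arbitrary paths in a graph on the type profiles, and they ask whether it can be disentangled.

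We give an explicit characterization that holds for all single-parameter domains and all implementation trees. OSP payments exist exactly when, for any two allocation curves with the same endpoints, the lower Riemann sum of one is at most the upper Riemann sum of the other. On finite domains this reduces to one inequality per query. The inequalities can be checked in linear time, and they yield the cheapest individually rational payments. We then determine whether the tree can be removed from the characterization. Deciding if an allocation rule has some OSP implementation takes polynomial time for step functions on intervals, but it is NP-complete on finite domains, already with two agents. Finally, for scheduling on $n$ related machines, we extend the tight lower bound of $n$ from deterministic mechanisms to randomized and fractional ones.
\end{abstract}

\section{Introduction}
A protocol that allocates work or resources relies on information held by its participants. Mechanism design uses payments to make it in their interest to supply that information correctly. For agents whose private type is a single number, the classical theory is complete. An allocation rule can be made strategyproof if and only if it is monotone, and the payments are read off the area under the allocation curve \citep{myerson,AT01}. The designer can thus set incentives aside and look for a monotone algorithm.

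Strategyproofness helps only if the agents recognize it. \citet{li} proposed \emph{obviously strategyproof} (OSP) mechanisms for agents who cannot reason contingently. Whenever such a mechanism asks an agent to act, her worst outcome from complying is at least as good as her best outcome from deviating. An ascending auction has this property and a sealed-bid second-price auction does not, although both select the same winner. The order of the questions therefore matters. By a revelation principle of \citet{mackenzie}, it can be described by a tree in which agents publicly answer queries about their types.

Several works look for the counterpart of monotonicity. \citet{FMPV} showed that, on finite domains, a tree admits OSP payments exactly when certain graphs on the type profiles have no negative cycle. For binary allocations, the answer is given by personal-clock auctions \citep{li} and two-way greedy algorithms \citep{FPV}. Explicit payments are known for greedy and reverse greedy algorithms \citep{FVpay}. When the payments are fixed in advance, \citet{GL} find a suitable tree in polynomial time, if there is one.

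The work closest to ours is by \citet{FV}, who treat general allocations on finite domains. They show that queries can be assumed ordered, and that an ordered mechanism is OSP if and only if it is \emph{three-way greedy}. Its basic forms remove the types of an agent from the bottom, remove them from the top, or split the domain once and move outwards. Other orders are allowed when certain pairs of types, called pivots, are \emph{extreme}. Being extreme means that all cycles through four given profiles, joined by four arbitrary paths, are non-negative. For mechanisms that interleave the basic forms, the cycle condition thus remains to be checked. The authors ask whether the interaction between the tree, the allocation rule and the types can be made explicit. They also prove that deterministic OSP mechanisms cannot beat the factor $n$ for scheduling on $n$ related machines, a problem that strategyproof mechanisms solve optimally \citep{AT01}. Randomization is known to help OSP mechanisms in multi-parameter auctions \citep{RS} and in binary allocation problems \citep{clock}. We are not aware of an earlier lower bound for randomized OSP scheduling on related machines.

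\paragraph{Our Contribution.}
We replace the condition on pivots by a comparison of two areas. Consider a sequence of profiles along which the type of an agent increases, and in which consecutive profiles are not separated by any other agent. It traces an allocation curve, which has a lower and an upper Riemann sum. We prove that OSP payments exist if and only if, whenever two such sequences have the same endpoints, the lower sum of one is at most the upper sum of the other (Theorem~\ref{thm:main}). The domains may be infinite and the queries need not be ordered.

For finite domains we go further. Four numbers per node summarize everything that a subtree imposes on the payments of an agent. The characterization becomes one inequality per query, and two passes over the tree test it and compute the least individually rational payments (Theorem~\ref{thm:test}). This covers every OSP mechanism, interleaved or not. For interval domains the condition is local: the area between two thresholds must be known by the time the second one is asked (Theorem~\ref{thm:interval}).

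One would like a criterion on the allocation rule alone, as in the classical theory. For step functions on intervals we give one that can be checked in polynomial time (Theorem~\ref{thm:poly}). For finite domains no such criterion exists unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:hard}). In view of \citet{GL}, the hardness comes from the freedom to choose the payments.

We apply the area condition to scheduling. On a suitable domain of seven types, every OSP mechanism with a moderate approximation guarantee puts almost all the load on one machine when all machines have the middle type. Since this instance is the same for every mechanism, the tight bound $n$ extends to randomized mechanisms, even if they may split jobs (Theorem~\ref{thm:sched}).

\section{Preliminaries and Notation}
There are $n$ agents. Agent $i$ has a private type in a \emph{domain} $D_i\subseteq\mathbb{R}$, and $D=\prod_i D_i$ is the set of profiles. An \emph{allocation rule} is a map $f\colon D\to\mathbb{R}^n_{\ge0}$, and a payment rule is a map $p\colon D\to\mathbb{R}^n$. Types are costs per unit, so type $t$ of agent $i$ has utility $p_i(\vb)-tf_i(\vb)$ for the outcome at $\vb$. We write $U_i(\vb)=p_i(\vb)-b_if_i(\vb)$ for the truthful utility. Payments are \emph{individually rational} if $U_i\ge0$.

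\paragraph{Extensive-form Mechanisms and Obvious Strategyproofness.}
We use the model of \citet{FV}. Every node $u$ of an \emph{implementation tree} $\T$ has a set $D^{(u)}=\prod_iD_i^{(u)}$ of \emph{available} profiles, which is $D$ at the root. An internal node queries one agent $i$. Its children partition $D_i^{(u)}$ and leave the other factors unchanged. Every profile reaches a leaf. The tree \emph{computes} $f$ if $f$ is constant on each leaf, and a \emph{mechanism} is a triple $(f,p,\T)$ in which $\T$ computes both $f$ and $p$. Two profiles \emph{diverge} at $u$ if they are available at different children of $u$. The mechanism is \emph{OSP} if
\begin{equation}\label{eq:osp}
U_i(\va)\ \ge\ U_i(\vb)+(b_i-a_i)f_i(\vb)
\end{equation}
whenever $\va$ and $\vb$ diverge at a query to $i$. The right-hand side is the utility of type $a_i$ for the outcome at $\vb$.

A \emph{threshold query} has a \emph{low} and a \emph{high} child, and every type of the queried agent in the former is smaller than every type in the latter. It is \emph{ordered} if, moreover, each of her allocations in the low child is at least each of her allocations in the high child.

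We can \emph{restrict} a tree to a product subset of $D$, by deleting the nodes that become empty and contracting those left with one child. This preserves OSP, and so does appending further queries at the leaves.

\paragraph{Links and Walks.}
Two profiles are \emph{linked} for $i$ if they diverge at a query to $i$ or reach the same leaf. Profiles that differ only in the type of $i$ are always linked for $i$, and restriction does not change the links among the remaining profiles. If $\T$ computes $f$, then $(f,p,\T)$ is an OSP mechanism exactly when \eqref{eq:osp} holds for every $i$ and all pairs linked for $i$. Indeed, inside a leaf, \eqref{eq:osp} just says that $p_i$ is constant.

A \emph{walk} is a sequence of profiles in which consecutive ones are linked for $i$. Its \emph{gain} is the sum of $(b_i-a_i)f_i(\vb)$ over its steps $\va\to\vb$. By \eqref{eq:osp}, the gain is at most the value of $U_i$ at the start minus its value at the end. For closed walks, the gain is the opposite of the weight used by \citet{FMPV}.

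Call a pair $\va,\vb$ \emph{envy-free} for $i$ if \eqref{eq:osp} holds in both directions. For $a_i<b_i$ this reads
\begin{equation}\label{eq:ef}
a_i\bigl(f_i(\va)-f_i(\vb)\bigr)\ \le\ p_i(\va)-p_i(\vb)\ \le\ b_i\bigl(f_i(\va)-f_i(\vb)\bigr).
\end{equation}
The following facts are standard.

\begin{observation}[Single crossing]\label{obs:sc}
Let $\va,\vb$ be envy-free with $a_i<b_i$. Then $f_i(\va)\ge f_i(\vb)$, and equality implies $p_i(\va)=p_i(\vb)$. If $\vb,\vc$ is also envy-free and $b_i<c_i$, then $\va,\vc$ is envy-free.
\end{observation}
\begin{proof}
The first two claims are immediate from \eqref{eq:ef}. For the third, add \eqref{eq:ef} for the two pairs and use that both differences of allocations are non-negative.
\end{proof}

In particular, all threshold queries of an OSP mechanism are ordered. We also use the payment identity \citep{myerson,AT01}. If $D_i$ is an interval and all pairs $(s,\vx),(t,\vx)$ are envy-free for a fixed $\vx\in D_{-i}$, then
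\begin{equation}\label{eq:myerson}
U_i(s,\vx)-U_i(t,\vx)=\int_s^t f_i(z,\vx)\,dz.
\end{equation}

\paragraph{Scheduling Related Machines.}
Here the agents are machines, a type is the time needed per unit of load, and $f_i(\vb)$ is the load of machine $i$. The \emph{makespan} is $\max_ib_if_i(\vb)$. A \emph{fractional} mechanism may split jobs among machines. A \emph{randomized} OSP mechanism is a probability distribution over deterministic ones, as in \citet{RS}. It is $\rho$-approximate if, at every profile, its expected makespan is at most $\rho$ times the optimum with whole jobs.

\section{The Characterization}
We first state the area condition. We then introduce two ingredients of its proof: a reduction to threshold queries, and a test for finite trees whose analysis is postponed to Section~\ref{sec:test}. The section ends with interval domains.

\paragraph{Chains and Areas.}
\begin{definition}[Chains]
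A \emph{chain} for agent $i$ is a walk $\gamma=(\vc^0,\dots,\vc^k)$ with $c_i^0<\dots<c_i^k$. Its \emph{lower} and \emph{upper areas} are
\[
\lo(\gamma)=\sum_{j=1}^k(c^j_i-c_i^{j-1})f_i(\vc^j),\qquad
\up(\gamma)=\sum_{j=1}^k(c^j_i-c_i^{j-1})f_i(\vc^{j-1}).
\]
The \emph{area condition} holds for $i$ if $\lo(\gamma)\le\up(\gamma')$ for all chains $\gamma,\gamma'$ that have the same first profile and the same last profile.
\end{definition}
The gain of $\gamma$ is $\lo(\gamma)$, and the gain of its reverse is $-\up(\gamma)$. For a chain of one step, compared with itself, the condition says that $f_i$ does not increase along the step.

\begin{theorem}\label{thm:main}
Let the domains be arbitrary subsets of $\mathbb{R}$, and let $\T$ be any implementation tree that computes $f$. There are payments $p$ such that $(f,p,\T)$ is OSP if and only if the area condition holds for every agent.
\end{theorem}

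\paragraph{Threshold Queries.}
The construction in the next lemma, and the fact that it preserves OSP, are due to \citet[Theorem~3]{FV}. We need some more information about the links, which also gives a short proof of their result.

\begin{lemma}\label{lem:threshold}
Let $D$ be finite and fix $i$. There is a tree $\T'$, whose leaves refine those of $\T$, in which all queries to $i$ are threshold queries and:
\begin{enumerate}[label=(\roman*),noitemsep]
\item profiles linked for $i$ in $\T$ are linked for $i$ in $\T'$;
\item if $\va,\vb$ are linked for $i$ in $\T'$ but not in $\T$, and $a_i\le b_i$, then $(\va,\vc,\vb)$ is a chain of $\T$ for some $\vc$;
\item profiles linked for $j\ne i$ in $\T'$ are linked for $j$ in $\T$.
\end{enumerate}
Consequently, on finite domains, every OSP mechanism $(f,p,\T)$ can be turned into one with the same $f$ and $p$ that makes only threshold queries.
\end{lemma}
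\begin{proof}
Proceed from the root, copying the queries to other agents. At a query $u$ to $i$, cut her current types into maximal runs of consecutive types that give the same answer. Use threshold queries to find her run. Then continue with the subtree of $\T$ for that answer, restricted to the run.

Two profiles that diverge in $\T'$ at a query to $j\neq i$ diverge at the corresponding query of $\T$. This gives (i) and (iii). In (ii), $a_i$ and $b_i$ lie in different runs of some query $u$ but give the same answer to it. Some type $s$ between them gives a different answer, and we take $\vc=(s,\va_{-i})$. By (ii), (iii) and Observation~\ref{obs:sc}, OSP payments for $\T$ are OSP for $\T'$. The last claim follows by treating the agents in turn.
\end{proof}

\paragraph{The Test and the Payments.}
Let $D$ be finite, fix $i$, and suppose that all queries to $i$ are threshold queries. For a node $u$, let $s=s(u)$ and $t=t(u)$ be the smallest and largest types in $D_i^{(u)}$. Let $s^-$ be the predecessor of $s$ in $D_i$ and $t^+$ the successor of $t$, with $s^-=s$ or $t^+=t$ if there is none. We define four numbers for each node, starting from the leaves.
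\begin{itemize}[leftmargin=0.5cm]
\item At a leaf where $i$ is allocated $x$,
\[
A=(t-s^-)x,\qquad B=(t^+-s)x,\qquad L=(s-s^-)x,\qquad R=(t^+-t)x.
\]
\item At a query to another agent, $A$ and $L$ are the maxima of their values at the children, and $B$ and $R$ are the minima.
\item At a query $u$ to $i$, with low child $v$ and high child $w$,
\begin{align*}
A_u&=A_v+A_w, & L_u&=\max\{L_v,\ A_v-B_v+L_w\},\\
B_u&=B_v+B_w, & R_u&=\min\{R_w,\ B_w-A_w+R_v\}.
\end{align*}
\end{itemize}
Two more numbers are defined starting from the root, where $\alpha=\beta=0$. A query to another agent passes them unchanged to its children. At a query $u$ to $i$ we set
\begin{align*}
\alpha_v&=\alpha_u, & \beta_v&=\max\{\beta_u+A_w,\ \alpha_u-B_v+L_w\},\\
\beta_w&=\beta_u, & \alpha_w&=\max\{\alpha_u-B_v,\ \beta_u+A_w-R_v\}.
\end{align*}

\begin{theorem}\label{thm:test}
In this setting the following are equivalent.
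\begin{enumerate}[label=(\alph*),noitemsep]
\item Some $p_i$ satisfies \eqref{eq:osp} for all pairs linked for $i$.
\item The area condition holds for $i$.
\item At every query to $i$, with low child $v$ and high child $w$, we have $L_w\le R_v$.
\end{enumerate}
When they hold, paying
\begin{equation}\label{eq:pay}
p_i=\max\{\alpha+sx,\ \beta+tx\}
\end{equation}
at each leaf gives the pointwise least individually rational payments that satisfy (a). The test and the payments take $O(|\T|)$ arithmetic operations.
\end{theorem}

The recursion shows where the basic forms of \citet{FV} come from. Call a query \emph{greedy} if its low child $v$ has a single type of $i$. Then $A_v=L_v$ and $B_v=R_v$, so passing the test gives $L_u=L_v$. Hence, in a subtree with only greedy queries to $i$, the number $L$ is $s-s^-$ times her largest allocation. Symmetrically, in a reverse greedy subtree, $R$ is $t^+-t$ times her smallest allocation. In the three basic forms, (c) therefore only says that the queries are ordered. The effect of interleaving is carried entirely by the terms $A-B$.

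These terms add up over many queries, so the chains in Theorem~\ref{thm:main} cannot be kept short.

\begin{example}
Agent 1 has types $1,\dots,d$, with $d\ge4$. Agent 2 has two types and always gets $0$. We ask agent 1 if her type is $1$, and then if it is $d$. If it is neither, agent 2 reveals her type, which selects one of two branches, and then agent 1 reveals hers. Let $c=1+1/d$. Type $1$ gets $d-2+c$ and type $d$ gets $1$. Any other type $k$ gets $d-k+c$ in the first branch and $d-k$ in the second.

All queries are ordered. However, the lower area of the first branch exceeds the upper area of the second by $(d-3)/d$, so there are no OSP payments. Deleting a type other than $1$ and $d$ decreases the former area by at least $1$ and does not decrease the latter. After deleting $1$ or $d$, chains with the same endpoints lie in a single branch. Thus the restriction to every proper subset of the types of agent 1 has OSP payments.
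\end{example}

\paragraph{The Proof.}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\gamma$ and $\gamma'$ lead from $\va$ to $\vb$, then \eqref{eq:osp} gives $\lo(\gamma)\le U_i(\va)-U_i(\vb)\le\up(\gamma')$. So the condition is necessary.

For sufficiency, fix $i$ and suppose first that $D$ is finite. Let $\T'$ be given by Lemma~\ref{lem:threshold}. By (ii), a chain of $\T'$ becomes a chain of $\T$ once we subdivide some of its steps. Since $f_i$ does not increase along chains of $\T$, subdividing cannot decrease the lower area or increase the upper area. So $\T'$ satisfies the area condition. Theorem~\ref{thm:test} provides payments for $i$ in $\T'$, and by (i) they also work for $\T$.

For arbitrary $D$, every closed walk lies in a finite product subset. The restriction to that subset satisfies the area condition, so it has payments, and the walk has gain at most $0$. We conclude by the argument of \citet{rochet}. Choose a base profile in each connected component of the link relation. Let $U_i(\va)$ be the supremum of the gains of the walks from $\va$ to its base. This is finite, since each such walk can be closed by one fixed walk back to $\va$. It satisfies \eqref{eq:osp}, since a walk from $\vb$ can be prefixed by the step $\va\to\vb$.
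\end{proof}

The proof uses the tree only through its restrictions to finite product sets. It therefore also covers infinite plays and continuous clocks, with ``reach the same leaf'' read as ``never diverge''.

\paragraph{Interval Domains.}
Now let every $D_i$ be an interval, and let $\T$ be a finite tree of threshold queries. The \emph{threshold} of a query is the common endpoint of its two answers. An endpoint of $D_i^{(u)}$ is \emph{marked} if it is the threshold of a query to $i$ above $u$.

\begin{definition}[Admissible Query]
A query $u$ to $i$ with threshold $\theta$ is \emph{admissible} if it is ordered and, for every marked endpoint $e$ of $D_i^{(u)}$, the area $\int_e^\theta f_i(z,\vx)\,dz$ is the same for all $\vx\in D_{-i}^{(u)}$.
\end{definition}

\begin{theorem}\label{thm:interval}
Such a tree, computing $f$, has OSP payments if and only if all its queries are admissible. In that case one can take
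\[
p_i(\vb)=b_if_i(\vb)+\int_{b_i}^{\theta_0}f_i(z,\vb_{-i})\,dz,
\]
where $\theta_0$ is the threshold of the first query to $i$ on the path of $\vb$, and $p_i(\vb)=0$ if there is no such query.
\end{theorem}
\begin{proof}
Suppose that the mechanism is OSP, so that its queries are ordered. By \eqref{eq:myerson}, $U_i$ is continuous in the type of $i$. Apply \eqref{eq:osp} in both directions to a low type and a high type that tend to $\theta$. We find that $U_i(\theta,\cdot)$ is constant on $D_{-i}^{(u)}$. The same holds at a marked endpoint, and \eqref{eq:myerson} gives admissibility.

Conversely, ordered queries make every $f_i(\cdot,\vx)$ non-increasing. The value $\theta_0$ depends only on $\vb_{-i}$, so the stated payments satisfy \eqref{eq:myerson}. We claim that, at each query $u$ to $i$, $U_i(\theta,\cdot)$ equals a constant $C$ on $D_{-i}^{(u)}$. At a first query $C=0$. At a later one there is a marked endpoint, and the claim follows by induction and admissibility. By the claim and \eqref{eq:myerson}, $p_i$ is constant on leaves.

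Let $\va$ and $\vb$ be in the low and the high child of $u$, respectively. Choose $x$ between the allocations of the two children. Using \eqref{eq:myerson} and monotonicity,
\begin{align*}
U_i(\va)&\ \ge\ C+(\theta-a_i)x\ \ge\ U_i(\vb)+(b_i-a_i)f_i(\vb),\\
U_i(\vb)&\ \ge\ C-(b_i-\theta)x\ \ge\ U_i(\va)-(b_i-a_i)f_i(\va).\qedhere
\end{align*}
\end{proof}

\section{Proving that One Inequality per Query is Enough}\label{sec:test}
This section proves Theorem~\ref{thm:test}. We first realize $A,B,L,R$ by walks of a simple shape, and then bound what an agent can obtain by deviating into a subtree.

A profile of $D^{(u)}$ is \emph{first} if its type for $i$ is $s(u)$, and \emph{last} if it is $t(u)$. Consider a walk in $D^{(u)}$ that starts at $\vc$. If $\vc$ is first, the \emph{left value} of the walk is its gain plus $(s-s^-)f_i(\vc)$. If $\vc$ is last, its \emph{right value} is its gain minus $(t^+-t)f_i(\vc)$. These values include the gain of a step that enters $\vc$ from type $s^-$ or $t^+$, respectively. A walk is \emph{rising} if it is a chain and \emph{falling} if its reverse is. Walks with no steps count as both.

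\begin{lemma}[Witness walks]\label{lem:walks}
For every node $u$, the set $D^{(u)}$ contains:
\begin{itemize}[noitemsep]
\item a rising walk $\mathsf{A}_u$ from a first to a last profile, with left value $A_u$;
\item a falling walk $\mathsf{B}_u$ from a last to a first profile, with right value $-B_u$;
\item a walk $\mathsf{L}_u$ between first profiles, rising and then falling, with left value $L_u$;
\item a walk $\mathsf{R}_u$ between last profiles, falling and then rising, with right value $-R_u$.
\end{itemize}
\end{lemma}
\begin{proof}
At a leaf all profiles are linked. There, $\mathsf{A}$ and $\mathsf{B}$ have at most one step, and $\mathsf{L}$ and $\mathsf{R}$ have none. At a query to another agent, take each walk from a child that attains the maximum or minimum.

At a query to $i$, every last profile of $v$ is linked to every first profile of $w$. Moreover $s^-(w)=t(v)$ and $t^+(v)=s(w)$. So walks in $v$ and $w$ can be concatenated, and their values add. Take $\mathsf{A}_u=\mathsf{A}_v\mathsf{A}_w$ and $\mathsf{B}_u=\mathsf{B}_w\mathsf{B}_v$. Let $\mathsf{L}_u$ be the one of larger value between $\mathsf{L}_v$ and $\mathsf{A}_v\mathsf{L}_w\mathsf{B}_v$. Let $\mathsf{R}_u$ be the one of larger value between $\mathsf{R}_w$ and $\mathsf{B}_w\mathsf{R}_v\mathsf{A}_w$.
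\end{proof}

\begin{lemma}[Guarantees and deviations]\label{lem:inv}
With the payments \eqref{eq:pay}, every node $u$ satisfies
\begin{align*}
U_i(\va)&\ge\alpha_u, & p_i(\va)-s^-f_i(\va)&\le\max\{\alpha_u+L_u,\ \beta_u+A_u\} &&\text{for first profiles }\va,\\
U_i(\va)&\ge\beta_u, & p_i(\va)-t^+f_i(\va)&\le\max\{\beta_u-R_u,\ \alpha_u-B_u\} &&\text{for last profiles }\va.
\end{align*}
\end{lemma}
\begin{proof}
We use induction from the leaves, where the claims follow by substitution. At a query to another agent they follow from the choice of maxima and minima. At a query to $i$, the first profiles of $u$ are those of $v$, and $\alpha_v=\alpha_u$. Furthermore
\[
\max\{\alpha_v+L_v,\ \beta_v+A_v\}=\max\{\alpha_u+L_v,\ \beta_u+A_w+A_v,\ \alpha_u-B_v+L_w+A_v\},
\]
which equals $\max\{\alpha_u+L_u,\beta_u+A_u\}$. Likewise, the last profiles of $u$ are those of $w$, and $\beta_w=\beta_u$. Finally
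\[
\max\{\beta_w-R_w,\ \alpha_w-B_w\}=\max\{\beta_u-R_w,\ \alpha_u-B_v-B_w,\ \beta_u+A_w-R_v-B_w\},
\]
which equals $\max\{\beta_u-R_u,\alpha_u-B_u\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
That (a) implies (b) follows by summing \eqref{eq:osp} along the two chains.

Assume (b) and consider a query to $i$. Follow $\mathsf{R}_v$, then $\mathsf{L}_w$, and step back to the start. This closed walk has gain $L_w-R_v$. Read from its smallest type, it consists of a chain $\gamma$ followed by the reverse of a chain $\gamma'$ with the same endpoints. Hence $L_w-R_v=\lo(\gamma)-\up(\gamma')\le0$, which is (c).

Assume (c) and use the payments \eqref{eq:pay}. At a query $u$ to $i$, let $\va$ be last in $v$ and let $\vb$ be first in $w$. By Lemma~\ref{lem:inv} and $L_w\le R_v$,
\begin{align*}
p_i(\vb)-a_if_i(\vb)&\le\max\{\alpha_u-B_v+L_w,\ \beta_u+A_w-R_v+L_w,\ \beta_u+A_w\}=\beta_v\le U_i(\va),\\
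p_i(\va)-b_if_i(\va)&\le\max\{\beta_u+A_w-R_v,\ \alpha_u-B_v+L_w-R_v,\ \alpha_u-B_v\}=\alpha_w\le U_i(\vb).
\end{align*}
So such pairs are envy-free, as are pairs in the same leaf. We treat the other linked pairs by induction on the number of types between them. Let $\va\in D^{(v)}$ and $\vb\in D^{(w)}$, and consider
\[
\va,\quad (t(v),\va_{-i}),\quad (s(w),\vb_{-i}),\quad \vb.
\]
The middle pair is envy-free. Each outer pair is either trivial, or linked and closer than $\va,\vb$. Observation~\ref{obs:sc} now gives (a).

The largest type has utility at least $\beta=0$ at the root. By \eqref{eq:osp} and $f_i\ge0$, so do all other types. Thus the payments are individually rational.

For minimality, let $U'_i$ come from any individually rational payments satisfying (a). We show, starting from the root, that $U_i'\ge\alpha_u$ on the first profiles of $u$ and $U'_i\ge\beta_u$ on its last profiles. Only queries to $i$ need an argument. From any last profile of $v$, the walks $\mathsf{A}_w$ and $\mathsf{L}_w\mathsf{B}_v$ give the two terms of $\beta_v$ as lower bounds. From any first profile of $w$, the walks $\mathsf{B}_v$ and $\mathsf{R}_v\mathsf{A}_w$ give the two terms of $\alpha_w$. At a leaf these bounds say that the payment is at least \eqref{eq:pay}. Both recursions use a constant number of operations per edge of $\T$.
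\end{proof}

\section{Finding the Implementation Tree}
An allocation rule is \emph{OSP-implementable} if it is part of some OSP mechanism. We now study this property when $f$ is given as a table of rational numbers and neither $p$ nor $\T$ is given.

\paragraph{Interval domains.}
Suppose that each $D_i$ is an interval $[g_0,g_d)$ divided into \emph{cells} $[g_{k-1},g_k)$, where the grid may depend on $i$. A \emph{step function} is an allocation rule that is constant on products of cells. Its table has one entry for each product.

\begin{theorem}\label{thm:poly}
A step function is OSP-implementable if and only if it is computed by a tree of admissible queries of the form ``is your type smaller than $g_k$?''. This can be decided in polynomial time.
\end{theorem}
\begin{proof}
Sufficiency is Theorem~\ref{thm:interval}. For necessity, take any OSP mechanism for $f$, and let $F$ be the largest allocation. Let $G$ be the set of profiles made of left endpoints of cells. Choose $\varepsilon>0$ smaller than all cell lengths, and such that $\varepsilon F$ is smaller than every non-zero difference $|U_i(\va)-U_i(\vb)|$ with $\va,\vb\in G$.

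Restrict the mechanism to the left endpoints together with the types $g_k-\varepsilon$ for $0<k<d$. Apply Lemma~\ref{lem:threshold}, and append threshold queries until all types are revealed. Then restrict the tree to $G$. Each remaining query separates some $g_{k-1}$ from $g_k$, and we read it as a query on the intervals with threshold $g_k$. The resulting tree computes $f$ and its queries are ordered.

Let $\vx,\vy\in G_{-i}$ be available at such a query. We claim that $U_i(g_k,\vx)=U_i(g_k,\vy)$. Before the last restriction, $g_k-\varepsilon$ was available there too.
\begin{itemize}[leftmargin=0.5cm]
\item If it was a low type, then $U_i(g_k,\vy)\le U_i(g_k-\varepsilon,\vx)\le U_i(g_k,\vx)+\varepsilon F$ by \eqref{eq:osp} and \eqref{eq:myerson}. The same holds with $\vx$ and $\vy$ exchanged, so the claim follows from the choice of $\varepsilon$.
\item If it was a high type, then both children contained a type of the cell $[g_{k-1},g_k)$. By Observation~\ref{obs:sc}, the allocation and the payment on this cell are the same for $\vx$ and $\vy$. The claim follows from \eqref{eq:myerson}.
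\end{itemize}
By the claim and \eqref{eq:myerson}, all queries are admissible.

In such a tree, the available profiles form a box with corners on the grid, and the marked endpoints are those different from $g_0$ and $g_d$. Admissibility thus depends only on the box and the query. Call a box \emph{solvable} if $f$ is constant on it, or if an admissible query splits it into two solvable boxes. A table with $N$ entries has at most $N^2$ boxes, so dynamic programming decides whether $D$ is solvable.
\end{proof}

\paragraph{Finite domains.}
In a finite domain, a gap between consecutive types leaves some freedom in the payments. Different trees use this freedom differently, and that is enough to encode \textsc{Subset Sum}.

\begin{theorem}\label{thm:hard}
On finite domains, deciding whether $f$ is OSP-implementable is NP-complete. This holds even with two agents, one of whom has three types.
\end{theorem}

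Membership in NP follows from Lemma~\ref{lem:threshold} and Theorem~\ref{thm:test}, since a tree has at most $|D|$ leaves. For hardness, take positive integers $w_1,\dots,w_m$ and an integer $0\le W\le\sum_kw_k$. It is NP-hard to decide whether some subset of the $w_k$ sums to $W$ \citep{karp}. Put $M=5m$ and $\lambda_k=Mw_k$.

Agent 2 has types $1,2,3$, which we call \emph{branches}. The domain of agent 1 consists of $3m$ \emph{segments}. Let $z_0=1$ and, for $h\in\{3k-2,3k-1,3k\}$, let $z_h=z_{h-1}+\lambda_k+2$. Segment $h$ has the four types $z_{h-1},\,z_{h-1}+1,\,z_h-1,\,z_h$. These determine its \emph{first}, \emph{middle} and \emph{last} gap.

In branches 1 and 2, type $z_h$ is allocated $3m-h$. Within each segment, the allocation drops by one unit across the following gap.
\begin{center}
\begin{tabular}{lccc}
\toprule
 & segment $3k-2$ & segment $3k-1$ & segment $3k$\\
\midrule
branch 1 & middle & first & last\\
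branch 2 & first & last & middle\\
\bottomrule
\end{tabular}
\end{center}
In branch 3, type $z_0$ gets $3m$, type $z_{3m}$ gets $0$, and all other types get $c$, where
\[
Z=z_{3m}-z_0,\qquad K=\sum_{h}(3m-h)(z_h-z_{h-1}),\qquad cZ=K+\sum_k(\lambda_k+3)+MW.
\]
The last two terms add up to at most $Z$, so $0\le c\le3m$. When agent 1 has type $t$, the allocations of agent 2 in the three branches are $(2,2,2)$ if $t\in\{z_0,z_{3m}\}$. For all other $t$ they are
\[
(0,0,0)\ \text{ if } z_{3k-3}\le t\le z_{3k-2},\qquad
(1,0,0)\ \text{ if } z_{3k-2}<t<z_{3k-1},\qquad
(1,1,0)\ \text{ if } z_{3k-1}\le t<z_{3k}.
\]

Given payments and $j\in\{1,2\}$, define $\theta_h^j$ by $p_1(z_{h-1},j)-p_1(z_h,j)=z_{h-1}+\theta_h^j$. Then
\begin{equation}\label{eq:sum}
U_1(z_0,j)-U_1(z_{3m},j)=K+\sum_h\theta_h^j.
\end{equation}
By \eqref{eq:ef}, OSP requires $\theta_h^j$ to lie in $[0,1]$, $[1,\lambda_k+1]$ or $[\lambda_k+1,\lambda_k+2]$, according to whether the drop is in the first, middle or last gap. We say that $z_h$ is \emph{tied} if $p_1(z_h,1)=p_1(z_h,2)$.

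\begin{lemma}
If $f$ is OSP-implementable, then some subset of the $w_k$ sums to $W$.
\end{lemma}
\begin{proof}
Take an OSP mechanism with threshold queries. We use two facts.

First, suppose that $j<j'$ and $f_2(t,j)<f_2(t',j')$. By Observation~\ref{obs:sc}, the two profiles are not linked for agent 2. So agent 1 is queried at a gap between $t$ and $t'$ while branches $j$ and $j'$ are both available.

Second, suppose that agent 1 is queried at a gap adjacent to $z_h$ while branches 1 and 2 are available. In at least one of them, $f_1$ does not drop across this gap. The profile of that branch on the other side of the gap is linked to $(z_h,1)$ and to $(z_h,2)$, and has the same allocation. So $z_h$ is tied. If $h\in\{0,3m\}$ and branch 3 is available too, then $p_1(z_h,3)$ has the same value, for the same reason.

Apply these facts to the pair $(z_0+1,1),(z_0,3)$ and to the pair $(z_{3m}-1,1),(z_{3m},3)$. Branch 2 is available whenever branches 1 and 3 are, so $p_1$ does not depend on the branch at $z_0$ or at $z_{3m}$. The pair $(z_{3k},1),(z_{3k}-1,2)$ shows that $z_{3k}$ is tied for $0<k<m$. Hence $S_k=\theta^j_{3k-2}+\theta^j_{3k-1}+\theta^j_{3k}$ is the same for $j=1,2$.

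The pair $(z_{3k-2},1),(z_{3k-1},2)$ forces a query in segment $3k-1$ while branches 1 and 2 are available. A query at its middle gap would not be ordered, because the allocation has already dropped in branch 1 and not yet in branch 2. So $z_{3k-2}$ or $z_{3k-1}$ is tied.
\begin{itemize}[leftmargin=0.5cm]
\item If $z_{3k-2}$ is tied, then $\theta^1_{3k-2}=\theta^2_{3k-2}$, and their ranges force the value $1$. Branch 2 gives $S_k\ge\lambda_k+3$, and branch 1 gives $S_k\le\lambda_k+4$.
\item If $z_{3k-1}$ is tied, then $\theta^1_{3k}=\theta^2_{3k}=\lambda_k+1$. Branch 2 gives $S_k\ge2\lambda_k+2$, and branch 1 gives $S_k\le2\lambda_k+3$.
\end{itemize}
Let $I$ be the set of $k$ in the second case. The quantity \eqref{eq:sum} is within $m$ of $K+\sum_k(\lambda_k+3)+M\sum_{k\in I}w_k$. It also lies between the lower and upper areas of branch 3, which are $cZ-c$ and $cZ-c+3m$. Therefore $M\,|\sum_{k\in I}w_k-W|\le4m<M$, and $\sum_{k\in I}w_k=W$.
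\end{proof}

\begin{lemma}
If $\sum_{k\in I}w_k=W$ for some $I$, then $f$ is OSP-implementable.
\end{lemma}
\begin{proof}
Use the following tree.
\begin{enumerate}[noitemsep]
\item Ask agent 1 if her type is $z_0$, and then if it is $z_{3m}$. Stop on a positive answer.
\item Ask agent 2 if her type is $3$. Stop on a positive answer.
\item Query agent 1 at the last gap of segment $3k$, for all $k<m$. For every $k$, query her in segment $3k-1$, at the last gap if $k\in I$ and at the first gap otherwise.
\item Let agent 2, and then agent 1, reveal their types.
\end{enumerate}
Both queries to agent 2 are ordered, since after step 3 the patterns $(0,0,0)$ and $(1,1,0)$ are never available together. So $p_2=2f_2$ satisfies \eqref{eq:ef} on all pairs linked for her.

For agent 1, choose the triples $(\theta^j_{3k-2},\theta^j_{3k-1},\theta^j_{3k})$ as follows.
\begin{center}
\begin{tabular}{lcc}
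\toprule
 & $j=1$ & $j=2$\\
\midrule
$k\notin I$ & $(1,\ 1,\ \lambda_k+1)$ & $(1,\ \lambda_k+1,\ 1)$\\
$k\in I$ & $(\lambda_k+1,\ 1,\ \lambda_k+1)$ & $(1,\ \lambda_k+1,\ \lambda_k+1)$\\
\bottomrule
\end{tabular}
\end{center}
For $j\in\{1,2\}$, let $p_1(t,j)$ be the sum of $z_{h-1}+\theta^j_h$ over the segments whose drop in branch $j$ lies above $t$. Every $z_{3k}$ is then tied, as is $z_{3k-1}$ for $k\in I$ and $z_{3k-2}$ for $k\notin I$. By \eqref{eq:sum}, $U_1(z_0,j)=cZ$. In branch 3, pay as in the other branches at $z_0$ and $z_{3m}$, and pay $cz_{3m}$ elsewhere. The payment in this branch falls by $(3m-c)z_0$ across the lowest gap and by $cz_{3m}$ across the highest.

In each branch, consecutive types satisfy \eqref{eq:ef}, so all pairs within the branch are envy-free. A linked pair in different branches either shares a leaf or diverges in step 1 or 3. In the latter case the gap is adjacent to a type $z_h$ at which all available branches give the same allocation and payment. Observation~\ref{obs:sc}, applied through $z_h$, shows that the pair is envy-free.
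\end{proof}

The table of $f$ can be computed in polynomial time, so the two lemmas prove Theorem~\ref{thm:hard}.

\section{Machine Scheduling}
On any finite domain, an OSP auction can find a fastest machine and give it all the jobs, which is $n$-approximate \citep{FMPV}. \citet[Theorem~5]{FV} show that no deterministic mechanism with whole jobs does better on five types. We prove that neither randomization nor splitting jobs helps.

\begin{theorem}\label{thm:sched}
Let $n\ge2$ and $\varepsilon>0$, and consider $n$ identical jobs. The following bounds hold even for fractional mechanisms.
\begin{enumerate}[label=(\alph*),noitemsep]
\item There is a common domain of seven types on which no randomized OSP mechanism is better than $(n-\varepsilon)$-approximate.
\item There is a common domain of five types on which no deterministic OSP mechanism is better than $(n-\varepsilon)$-approximate, and no randomized one is better than $\left(\frac{n+1}{2}-\varepsilon\right)$-approximate.
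\end{enumerate}
\end{theorem}

Normalize the total load to $1$. Fix $d\in\{5,7\}$, $0<\delta<1/(n+1)$ and $K\ge n$. Let $Q=4K/\delta$, and let the types be
\[
t_k=Q^{-2^{d-k}},\qquad k=1,\dots,d.
\]
Thus $t_k=t_{k+1}^2$ and $t_1<\dots<t_d=1/Q$. We write $\mathbf{t}_k$ for the profile in which every machine has type $t_k$. A deterministic mechanism is \emph{$K$-bounded} if its makespan is at most $K\min_jb_j$ at every profile $\vb$. It is \emph{concentrated} at $\vb$ if some machine gets load at least $1-n\delta$ there.

Fix a $K$-bounded OSP mechanism. By Lemma~\ref{lem:threshold}, we may assume that it makes threshold queries and reveals all types. At a given node, the available types of machine $i$ are $t_{\ell_i},\dots,t_{h_i}$. A query is \emph{about $k$} if it separates $t_k$ from $t_{k+1}$.

\begin{observation}[Slow machines]\label{obs:slow}
If machine $i$ has type $t_k$ and another machine has a smaller type, then $i$ gets at most $Kt_k\le\delta$. Hence a unique fastest machine gets at least $1-n\delta$.
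\end{observation}
\begin{proof}
The load of $i$ is at most $Kt_{k-1}/t_k=Kt_k$.
\end{proof}

\begin{observation}[Forced loads]\label{obs:forced}
Suppose that $i$ is asked about $k$.
\begin{enumerate}[label=(\roman*),noitemsep]
\item If $\ell_j<k$ for some $j\ne i$, then $i$ gets at most $\delta$ throughout the high child.
\item If $h_j>k+1$ for all $j\neq i$, then $i$ gets at least $1-n\delta$ throughout the low child.
\end{enumerate}
\end{observation}
\begin{proof}
In (i), the low child has a profile in which $i$ is not a fastest machine. In (ii), the high child has a profile in which $i$ is the unique fastest machine. Apply Observation~\ref{obs:slow} and the fact that the query is ordered.
\end{proof}

The next observation is a quantitative form of the argument on anchors of \citet{FV}. The types are spaced so that it survives small positive loads on slow machines.

\begin{observation}[Queries on both sides]\label{obs:both}
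Suppose that, at some node, $1<\ell_i\le k<h_i<d$ and $\ell_j<k$ for some $j\ne i$. Then $f_i(\vb)\le\delta$ for every available profile $\vb$ with $b_i\ge t_{k+1}$.
\end{observation}
\begin{proof}
Earlier queries to $i$ have split off a profile $\ve$ with $e_i<t_{\ell_i}$ and a profile $\ve'$ with $e'_i>t_{h_i}$. Both are linked to all available profiles. Let $\va$ be an available profile with $a_i=t_k$ and $a_j<t_k$, so that $f_i(\va)\le Kt_k$. Types and loads are at most $1$, and $e_i\le t_{k+1}/2$. The area condition gives
\[
\tfrac12t_{k+1}f_i(\vb)\ \le\ \lo(\ve,\vb,\ve')\ \le\ \up(\ve,\va,\ve')\ \le\ t_k+Kt_k.
\]
Hence $f_i(\vb)\le2(1+K)t_{k+1}\le4K/Q=\delta$.
\end{proof}

Let $P$ be the path of $\mathbf{t}_4$, along which $\ell_i\le4\le h_i$. Machine $i$ is \emph{idle} at a node of $P$ if it gets at most $\delta$ in every available profile in which its type is at least $t_4$. An idle machine stays idle along $P$.

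\begin{observation}[Idle machines]\label{obs:idle}
Machine $i$ is idle at a node of $P$ in each of the following cases:
\begin{enumerate}[label=(\roman*),noitemsep]
\item $\ell_i\ge3$, and $\ell_j=1$ for some $j\ne i$;
\item $\ell_i>1$, $h_i<d$, and $\ell_j\le2$ for some $j\ne i$.
\end{enumerate}
\end{observation}
\begin{proof}
In case (i), and in case (ii) with $\ell_i=4$, apply Observation~\ref{obs:forced}(i) to the earlier query to $i$ about $\ell_i-1$. In case (ii) with $\ell_i\le3$, apply Observation~\ref{obs:both} with $k=3$.
\end{proof}

\begin{lemma}\label{lem:conc}
If $d=5$, the mechanism is concentrated at $\mathbf{t}_1$ or at $\mathbf{t}_4$. If $d=7$, it is concentrated at $\mathbf{t}_4$.
\end{lemma}
\begin{proof}
Let $v$ be the first node of $P$ at which $\ell_j>1$ for all $j$. Let $v'$ be its parent, and let $i^*$ be the machine queried at $v'$. Then $\ell_{i^*}=1$ at $v'$, and this is the only endpoint that changes from $v'$ to $v$.
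\begin{description}[style=unboxed,leftmargin=2ex]
\item[Case $h_j<d$ for some $j$ at $v$.] In the profile $(t_{h_1},\dots,t_{h_n})$, some machine $i$ gets at least $1/n>\delta$. So $i$ is not idle at $v$. By Observation~\ref{obs:slow} it is a fastest machine in this profile, and therefore $h_i<d$. If $i\ne i^*$, then Observation~\ref{obs:idle}(ii) makes it idle already at $v'$. Hence $i=i^*$. The same observation, applied at $v$, shows that $\ell_j\ge3$ for all $j\ne i^*$. By Observation~\ref{obs:idle}(i), all these machines are idle at $v'$. Thus $i^*$ gets at least $1-n\delta$ at $\mathbf{t}_4$.

\item[Case $h_j=d$ for all $j$ at $v$.] The query at the root is then about some $k\le3$. By Observation~\ref{obs:forced}(ii), the mechanism is concentrated at $\mathbf{t}_1$, which settles $d=5$.

Let $d=7$. Consider the first query on $P$ that is about some $k\ge4$, and let $i$ be the machine queried. At that node, which is $v$ or a later one, $h_j=7$ for all $j$. If $k\le5$, Observation~\ref{obs:forced}(ii) gives concentration at $\mathbf{t}_4$. If $k=6$, then in the low child $1<\ell_i\le4$ and $h_i=6$. By Observation~\ref{obs:both} with $k=5$, machine $i$ gets at most $\delta$ when its type is $t_6$ and all the others have type $t_7$. By Observation~\ref{obs:slow} it gets at least $1-n\delta>\delta$ in this profile, a contradiction.\qedhere
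\end{description}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sched}]
Consider a $\rho$-approximate randomized mechanism, where we may assume $\rho\le n$. The optimum at $\vb$ is at most $\min_jb_j$. By Markov's inequality and a union bound over the $d^n$ profiles, the deterministic mechanism drawn is $K$-bounded with probability at least $q=1-d^nn/K$.

At $\mathbf{t}_k$ the optimum is $t_k/n$. Every schedule has ratio at least $1$ there, and a concentrated one has ratio at least $n(1-n\delta)$. For $d=7$, Lemma~\ref{lem:conc} gives $\rho\ge qn(1-n\delta)$. For $d=5$, adding the expected ratios at $\mathbf{t}_1$ and $\mathbf{t}_4$ gives $2\rho\ge q\,(1+n(1-n\delta))$. A deterministic mechanism with $\rho\le n$ is itself $K$-bounded, so $\rho\ge n(1-n\delta)$. It remains to take $\delta$ small and $K$ large.
\end{proof}

With whole jobs and $\delta<1/n^2$, concentration means that one machine gets every job, so we recover the exact deterministic bound of \citet{FV}. If all positive types are allowed, restriction gives the lower bound $n$ for randomized fractional mechanisms with no loss of $\varepsilon$.

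\section{Conclusions}
For single-parameter agents, obvious strategyproofness is governed by areas under allocation curves, as strategyproofness is. Given the tree, the interleaving of greedy and reverse greedy steps is described exactly by one inequality per query. Finding the tree is easy for step functions on intervals and NP-hard on finite domains. For scheduling related machines, the trivial factor $n$ is optimal even with randomization and divisible jobs.

Some questions remain open. Our reduction uses large numbers, and we do not know whether the problem is strongly NP-hard when the number of agents is unbounded. For randomized scheduling on five or six types, we only place the worst-case ratio between $(n+1)/2$ and $n$, and we give no new bound for four types. It would also be interesting to know whether interleaving improves the approximation guarantee for some natural problem on interval domains, where Theorem~\ref{thm:interval} describes all the threshold queries that can be made.

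\end{document}
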